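\documentclass[10pt,leqno]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathsf M}
\newcommand{\g}{\mathsf g}
\newcommand{\dist}{\mathsf d}
\newcommand{\E}{\mathbf E}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Test}{\mathscr D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FGF}{\mathsf{FGF}_{s,m}}
\newcommand{\gFGF}{\mathring{\mathsf{FGF}}_{s,m}}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}

\title{A Short Route to Random Riemannian Geometry}
\author{Claude}
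\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dello Schiavo, Kopfer and Sturm perturb a Riemannian metric conformally by a Fractional Gaussian Field of Hurst parameter $H>0$. They construct the Dirichlet form of the random metric and control its spectral gap through the expected maximum of the field. We give a short proof of these results. Continuity of the field and the bound on its maximum follow together from one smoothing step and two applications of Jensen's inequality. No derivative of the heat kernel, no increment estimate and no chaining is needed. The argument also improves their bound $H^{-3/2}$ for small $H$ to the optimal order $H^{-1}$.
\end{abstract}

\noindent\emph{MSC2020:} 60G15; 58J65, 31C25.\\
\emph{Keywords:} Fractional Gaussian Fields, random geometry, expected maximum, spectral gap.

\tableofcontents

\section{Introduction}

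\subsection{Random Conformal Metrics}
Let $(\M,\g)$ be a complete connected $n$-dimensional Riemannian manifold without boundary and of bounded geometry. Write $\Test:=\cC^\infty_c(\M)$. For $m>0$, the \emph{Fractional Gaussian Field} $h^\bullet\sim\FGF$ is the centered Gaussian random distribution $\omega\mapsto h^\omega$ with
\begin{equation}\label{eq:FGF}
\E\big[\pair{h^\bullet}{\varphi}^2\big]=\big\|(m^2-\tfrac12\Delta)^{-s/2}\varphi\big\|_{L^2}^2,\qquad\varphi\in\Test .
\end{equation}
On compact $\M$, the \emph{grounded} field $\gFGF$ is defined for all $m\ge0$ by subtracting from $\varphi$ its mean value on the right-hand side. We always assume that
\[
H:=s-n/2>0 .
\]

In \cite{DKS}, Dello Schiavo, Kopfer and Sturm study the random metric $\g^\omega:=e^{2h^\omega}\g$. Their main result has three parts, which they state separately: the construction of the geometry (Thms.~1.1 and 4.3 there), the estimate of its spectral gap (Thms.~1.5 and 5.10), and the bound that expresses this estimate in the parameters of the noise (Thms.~1.9 and 6.3). We prove all three.

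\begin{thm}\label{t:form}
Let $h^\bullet\sim\FGF$, or let $\M$ be compact and $h^\bullet\sim\gFGF$. For a.e.\ $\omega$, the distribution $h^\omega$ is a continuous function and the following holds.
\begin{enumerate}[$(a)$]
\item The form
\[
\cE^\omega(\varphi,\psi):=\frac12\int\pair{\nabla\varphi}{\nabla\psi}_\g\,e^{(n-2)h^\omega}\dd\vol,\qquad\varphi,\psi\in\Test,
\]
is closable on $L^2(e^{nh^\omega}\vol)$.
\item Its closure $(\cE^\omega,\cF^\omega)$ is a regular, irreducible, strongly local Dirichlet form. It is properly associated with an $e^{nh^\omega}\vol$-symmetric diffusion.
\item Exactly one self-adjoint operator $\Delta^\omega$ with domain in $\cF^\omega$ satisfies
$\cE^\omega(\varphi,\psi)=-\frac12\int(\Delta^\omega\varphi)\,\psi\,e^{nh^\omega}\dd\vol$ for all $\varphi$ in its domain and all $\psi\in\cF^\omega$.
\item The intrinsic distance
\begin{equation}\label{eq:intrinsic}
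\sup\big\{|f(x)-f(y)|:\ f\in\cF^\omega_\loc\cap\cC(\M),\ |\nabla f|\le e^{h^\omega}\text{ a.e.}\big\}
\end{equation}
equals $\dist^\omega(x,y):=\inf_\gamma\int_0^1e^{h^\omega(\gamma_r)}|\dot\gamma_r|\dd r$, where $\gamma$ runs through the absolutely continuous curves from $x$ to $y$. The same is true with $\cF^\omega$ in place of $\cF^\omega_\loc$.
\end{enumerate}
\end{thm}

In \cite[Thm.~4.3]{DKS} the constraint in \eqref{eq:intrinsic} is printed as $|\nabla f|^2\le e^{-nh^\omega}$. Constant weights show that this is a misprint. The constraint above is that of \cite{HS}, from which the assertion is quoted there.

\begin{thm}\label{t:gap}
In the setting of Theorem~\ref{t:form}, let $\M$ be compact. Denote by $\lambda_k$ and $\lambda_k^\omega$ the $k$-th positive eigenvalues of $-\Delta$ and $-\Delta^\omega$, with multiplicity. Put $\alpha:=n+|n-2|$, so that $\alpha=2(n-1)$ for $n\ge2$ and $\alpha=2$ for $n=1$. Then, for a.e.\ $\omega$ and all $k\geq1$,
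\[
e^{-\alpha\sup|h^\omega|}\le\lambda_k^\omega/\lambda_k\le e^{\alpha\sup|h^\omega|}.
\]
In particular, $\E\big[|\log\lambda_1^\bullet-\log\lambda_1|\big]\le\alpha\,\E\big[\sup|h^\bullet|\big]$.
\end{thm}

\subsection{The Maximum of the Field}

\begin{thm}\label{t:max}
If $\M$ is compact, there is $C=C(\M,\g)$ such that for all $s>n/2$, all $m\ge0$ and $h^\bullet\sim\gFGF$,
\[
\E\Big[\sup_\M|h^\bullet|\Big]\le
\begin{cases}
C\,(\lambda_1/2)^{-s/2},& s\ge n/2+1,\\
C\,(s-n/2)^{-1},& n/2<s\le n/2+1 .
\end{cases}
\]
For $h^\bullet\sim\FGF$ with any $m>0$, the same bound holds for $\E[\sup h^\bullet]$. It holds for $\E[\sup|h^\bullet|]$ after adding $m^{-s}\vol(\M)^{-1/2}$.
\end{thm}

In \cite{DKS} the second line has the exponent $-3/2$. The exponent $-1$ is optimal, see Proposition~\ref{p:sharp}.

\subsection{One Smoothing Step}
The difficulty in these theorems is to show that the field is continuous and to bound its maximum. We do both at once. Write the field as an average $h=\int P_tv\,\nu_\sigma(\mathrm dt)$, where $P_t$ is the heat semigroup, $\nu_\sigma$ is the Gamma distribution of shape $\sigma=(H\wedge1)/4$, and $v$ is a slightly rougher field. Jensen's inequality gives
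\[
|P_tv(x)|\le\log\int p_t(x,y)\,e^{|v(y)|}\dd\vol(y).
\]
On the right, $x$ occurs only in the deterministic kernel, so the supremum over $x$ can be put on the kernel. The expectation is then controlled by the one-point laws of $v$. The variance of $v$ contributes $O(1/\sigma)$, and so does the $\nu_\sigma$-mean of $\log^+(1/t)$.

\begin{rem}
\begin{enumerate}[$(a)$,wide]
\item The proof in \cite{DKS} starts from bounds on first and mixed second derivatives of the heat kernel (Lems.~2.10, 2.11). From these it derives H\"older estimates for the increments of the field, keeping track of the constants (Thm.~6.1, Cor.~6.2). It then applies the Kolmogorov--Chentsov theorem for continuity and Dudley's entropy bound for the maximum. Sections~\ref{s:manifold} and~\ref{s:field} replace all of this, starting from the classical upper bound for the heat kernel itself. The H\"older estimates have independent interest, and we neither use nor reprove them.

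\item The closest alternative is due to Kerkyacharian, Ogawa, Petrushev and Picard \cite{KOPP}, who also avoid increments. On compact spaces they combine a Littlewood--Paley decomposition, a sampling theorem on nets, and the Gaussian maximal inequality at each scale. For the present fields this leads to the series $\sum_j2^{-jH}\sqrt j$, again of order $H^{-3/2}$. Our argument for continuity and the maximum needs neither the decomposition nor the nets, and it covers non-compact manifolds.

\item Two ingredients are borrowed. Writing a process as a fractional integral of a rougher one is the factorization method of Da Prato, Kwapie\'n and Zabczyk \cite{DKZ}. Bounding a maximum by the logarithm of a sum of exponentials is the usual proof of the maximal inequality for finitely many Gaussian variables \cite[\S2.5]{BLM}. For us the number of variables is replaced by $\int\sup_xp_t(x,y)\dd\vol(y)$. In information theory this is Shtarkov's integral, and its logarithm, the maximal leakage, is used in a similar way \cite{EGI}. The contribution of this note is to combine these ingredients through the Gamma distribution.

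\item Section~\ref{s:geometry} is deterministic and consists of standard arguments. The comparison of eigenvalues by the min-max principle goes back at least to \cite{Dod,BU}; see the appendix of \cite{CJKST} for eigenvalues of random metrics. It makes the nodal-domain argument of \cite[Lem.~5.9]{DKS} unnecessary. The identification of the distance is known in much greater generality \cite{HS}.
\end{enumerate}
\end{rem}

\section{The Reference Manifold}\label{s:manifold}
The letter $C$ denotes positive constants depending only on $(\M,\g)$, and $C_R$ may also depend on $R$. We write $\mathrm dy$ for $\mathrm d\vol(y)$.

\subsection{The Heat Kernel}
The kernel $p_t(x,y)$ of $P_t:=e^{t\Delta/2}$ is smooth, positive and symmetric. We use the following classical consequences of a lower Ricci bound and a positive injectivity radius. First, $\int p_t(x,y)\dd y=1$ by \cite[Thm.~5.2.6]{Dav}. Second, Bishop's comparison theorem and \cite[Prop.~14]{Cro} give
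\begin{equation}\label{eq:vol}
\vol B_r(x)\le Ce^{Cr}\quad(r>0),\qquad \vol B_r(x)\ge r^n/C\quad(0<r\le1).
\end{equation}
Third, the Li--Yau estimate \cite[Cor.~3.1]{LY} and \eqref{eq:vol} give
\begin{equation}\label{eq:LY}
p_t(x,y)\le C\,t^{-n/2}e^{-\dist(x,y)^2/(Ct)},\qquad 0<t\le1 .
\end{equation}

For a closed ball $B$ of radius $R$, put
\[
q_t(y):=\sup_{x\in B}p_t(x,y),\qquad N(t):=\int q_t(y)\dd y .
\]

\begin{lem}\label{l:heat}
For all $t>0$ we have $p_t\le C(1\vee t^{-n/2})$ and $N(t)\le C_R(1\vee t^{-n/2})$.
\end{lem}

\begin{proof}
For $t\le1$, \eqref{eq:LY} gives the first bound and also $q_t(y)\le Ct^{-n/2}e^{-\dist(y,B)^2/C}$, which we integrate using \eqref{eq:vol}. For $t>1$, the identity $p_t(x,y)=\int p_1(x,z)p_{t-1}(z,y)\dd z$ gives $p_t\le\sup p_1$ and $q_t\le P_{t-1}q_1$. Hence $N(t)\le N(1)$.
\end{proof}

On compact $\M$ the lemma needs only the bound $p_t\le Ct^{-n/2}$ for $t\le1$.

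\subsection{Green Kernels as Gamma Averages}
For $r>0$, let $\nu_r(\mathrm dt):=\Gamma(r)^{-1}t^{r-1}e^{-t}\dd t$ be the Gamma distribution on $(0,\infty)$. Put $A:=1-\frac12\Delta$. By the spectral theorem $A^{-r}=\int P_t\,\nu_r(\mathrm dt)$, so $A^{-r}$ has the symmetric Markov kernel $G_r:=\int p_t\,\nu_r(\mathrm dt)$. Since $\nu_r*\nu_r=\nu_{2r}$,
\begin{equation}\label{eq:conv}
\int G_r(x,z)\,G_r(y,z)\dd z=G_{2r}(x,y).
\end{equation}

\begin{lem}\label{l:gamma}
For $0<\sigma\le1$, the kernel $G_{n/2+2\sigma}$ is continuous, and
\[
G_{n/2+2\sigma}\le \frac C\sigma,\qquad\int\log\big(2N(t)\big)\,\nu_\sigma(\mathrm dt)\le \frac{C_R}\sigma .
\]
\end{lem}

\begin{proof}
Since $\Gamma\ge1/2$ on $(0,\infty)$,
\[
\int_0^1t^{-n/2}\,\nu_{n/2+2\sigma}(\mathrm dt)\le2\int_0^1t^{2\sigma-1}\dd t=\frac1\sigma,
\qquad
\int_0^1\log\frac1t\ \nu_\sigma(\mathrm dt)\le\frac{\sigma^{-2}}{\Gamma(\sigma)}=\frac{\sigma^{-1}}{\Gamma(1+\sigma)}\le\frac2\sigma .
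\]
Both bounds now follow from Lemma~\ref{l:heat}, and continuity follows by dominated convergence.
\end{proof}

\section{The Gaussian Field}\label{s:field}
From now on we suppress $\omega$ in the notation for fields.

\subsection{Continuity and Supremum Estimate}

\begin{prop}\label{p:key}
Let $0<\eps\le1$ and $\kappa>0$. Let $h$ be a centered Gaussian random distribution with
\begin{equation}\label{eq:hyp}
\E\big[\pair h\varphi^2\big]\le\kappa^2\,\big\|A^{-n/4-\eps/2}\varphi\big\|^2_{L^2},\qquad\varphi\in\Test .
\end{equation}
Then $h$ is a.s.\ a continuous function, and $\E[\sup_B|h|]\le C_R\,\kappa/\eps$ for every closed ball $B$ of radius $R$.
\end{prop}

\begin{proof}
We may assume $\kappa=1$. Put $\sigma:=\eps/4$ and $\tau:=n/4+\sigma$, so that the operator in \eqref{eq:hyp} is $A^{-\tau-\sigma}$.

\emph{The rougher field.} The operator $A^{-\tau-\sigma}$ is bounded, self-adjoint and injective, so $A^{-\tau-\sigma}\Test$ is dense in $L^2(\M)$. By \eqref{eq:hyp}, the map $A^{-\tau-\sigma}\varphi\mapsto\pair h\varphi$ extends to a linear contraction $X\colon L^2(\M)\to L^2(\Omega)$, whose values are centered Gaussian variables. By \eqref{eq:conv} and Lemma~\ref{l:gamma}, $y\mapsto G_\tau(y,\cdot)$ is a continuous map into $L^2(\M)$ with squared norm at most $\theta:=C/\sigma$. Hence
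\[
v(y):=X\big(G_\tau(y,\cdot)\big)
\]
is a centered Gaussian field with variance at most $\theta$. It is continuous in mean square, so we may choose a jointly measurable version.

\emph{Jensen's inequality, twice.} Put $Y_t:=\int q_t(y)\,e^{|v(y)|}\dd y\in[1,\infty]$. As $p_t(x,y)\dd y$ is a probability measure,
\begin{equation}\label{eq:jensen}
P_t|v|(x)\le\log\int p_t(x,y)\,e^{|v(y)|}\dd y\le\log Y_t,\qquad x\in B .
\end{equation}
As $\E[e^{|v(y)|}]\le2e^{\theta/2}$,
\[
\E[\log Y_t]\le\log\E[Y_t]\le\theta/2+\log\big(2N(t)\big).
\]
By Lemma~\ref{l:gamma}, the variable $Z:=\int\log Y_t\ \nu_\sigma(\mathrm dt)$ therefore satisfies $\E[Z]\le C_R/\sigma$.

Suppose that $Z<\infty$, which is the case almost surely. For a.e.\ $t$ we then have $\int q_t|v|\le Y_t<\infty$, so $P_tv$ is continuous on $B$ by dominated convergence. By \eqref{eq:jensen} and dominated convergence again,
\[
\tilde h:=\int P_tv\ \nu_\sigma(\mathrm dt)
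\]
is continuous on $B$, and $\sup_B|\tilde h|\le Z$. The definition of $\tilde h$ does not involve $B$. Exhausting $\M$ by a sequence of balls, we see that $\tilde h$ is a.s.\ continuous on $\M$.

\emph{Identification.} Let $\varphi\in\Test$ and $\psi:=A^{-\sigma}\varphi\in L^1\cap L^2$. Fubini's theorem applies by \eqref{eq:jensen}, and $X$ commutes with Bochner integrals. Thus, almost surely,
\[
\int\tilde h\,\varphi\dd\vol=\int v(y)\,\psi(y)\dd y=X\Big(\int G_\tau(y,\cdot)\,\psi(y)\dd y\Big)=X\big(A^{-\tau-\sigma}\varphi\big)=\pair h\varphi .
\]
Since $\Test$ is separable, $h=\tilde h$ almost surely.
\end{proof}

\subsection{The Massive and the Grounded FGF}
Put $\eps:=H\wedge1$ and $r:=n/2+\eps\le s$. For $m>0$ and $\xi\ge0$,
\[
(m^2+\xi)^{-s}\le(m\wedge1)^{-2s}(1+\xi)^{-r}.
\]
By the spectral theorem, $\FGF$ satisfies \eqref{eq:hyp} with $\kappa=(m\wedge1)^{-s}$.

For the grounded field on compact $\M$, only the spectral values $\xi\ge\xi_1:=\lambda_1/2$ of $-\frac12\Delta$ contribute. For these and for every $m\ge0$,
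\[
(m^2+\xi)^{-s}\le\xi_1^{-s}\Big(\frac{\xi_1}{\xi}\Big)^{r}\le\xi_1^{-s}\Big(\frac{1+\xi_1}{1+\xi}\Big)^{r}.
\]
Since $r\le n/2+1$, the field $\gFGF$ satisfies \eqref{eq:hyp} with $\kappa=C(\lambda_1/2)^{-s/2}$. Both fields are therefore a.s.\ continuous.

\begin{proof}[Proof of Theorem~\ref{t:max}]
For the grounded field, Proposition~\ref{p:key} with $B=\M$ gives
\[
\E\Big[\sup_\M|h|\Big]\le C\,\frac{(\lambda_1/2)^{-s/2}}{H\wedge1}.
\]
For $H\le1$ the numerator is at most $C$, and the first claim follows. If $h\sim\FGF$ has mean value $\bar h$ over $\M$, then $h-\bar h\sim\gFGF$. By \eqref{eq:FGF}, $\bar h$ is centered with variance $m^{-2s}/\vol(\M)$. This gives the other two claims.
\end{proof}

\section{The Random Geometry}\label{s:geometry}
In this section $h$ is an arbitrary continuous function. We write $\cE^h,\cF^h,\dist^h,\lambda^h_k$ for the objects built from it. By Section~\ref{s:field}, the results apply to $h^\omega$ for a.e.\ $\omega$.

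\subsection{Dirichlet Form and Distance}

\begin{proof}[Proof of Theorem~\ref{t:form}]
$(a)$ On compact sets, the weights $e^{nh}$ and $e^{(n-2)h}$ lie between positive constants. Hence the functions $u\in W^{1,2}_\loc$ with $\cE^h(u,u)+\int u^2e^{nh}\dd\vol<\infty$ form a Hilbert space: a Cauchy sequence converges in $W^{1,2}_\loc$, and then in norm by Fatou's lemma. So the form is closable, and $\cF^h$ is the closure of $\Test$ in this space. By mollification, $\cF^h$ contains all compactly supported $W^{1,2}$-functions. In particular $\cF^h_\loc=W^{1,2}_\loc$.

$(b)$ The truncation $u\mapsto(0\vee u)\wedge1$ maps $\Test$ into $\cF^h$ and does not increase the energy. Closed forms are lower semicontinuous on $L^2$, so the same holds on $\cF^h$. This is the Markov property. The form is regular because $\Test$ is a core, and strongly local by its formula. If $S$ is an invariant set, then $\mathbf 1_Su\in\cF^h$ for all $u\in\cF^h$ by \cite[Thm.~1.6.1]{FOT}, so $\mathbf 1_S\in W^{1,2}_\loc$. The gradient of a Sobolev function vanishes a.e.\ on each level set, and $\M$ is connected. Thus $\mathbf 1_S$ is a.e.\ constant, which is irreducibility. Finally, every regular local Dirichlet form is properly associated with a symmetric diffusion \cite[Thms.~7.2.1, 7.2.2]{FOT}.

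$(c)$ This is the representation of a densely defined closed form by a self-adjoint operator \cite[\S1.3]{FOT}.

$(d)$ Let $f$ be admissible in \eqref{eq:intrinsic}, and fix $z\in\M$ and $\eta>0$. In a small normal coordinate ball around $z$, the Euclidean gradient of $f$ has norm at most $e^{h(z)}+\eta$ a.e. By mollification, $f$ is Lipschitz with this constant in these coordinates. So along every absolutely continuous curve $\gamma$, the function $f\circ\gamma$ is absolutely continuous with $|(f\circ\gamma)'|\le e^{h(\gamma)}|\dot\gamma|$ a.e. Integration gives $|f(x)-f(y)|\le\dist^h(x,y)$.

Equality is attained by $f:=\big(\dist^h(x,y)-\dist^h(x,\cdot)\big)^+$. Indeed, using a minimizing $\g$-geodesic $[z,z']$,
\[
|f(z)-f(z')|\le\dist^h(z,z')\le\dist(z,z')\max_{[z,z']}e^h .
\]
Hence $f$ is locally Lipschitz with $|\nabla f|\le e^h$ a.e.

This $f$ lies in $\cF^h$ whenever $\dist^h$-balls are relatively compact. That is automatic for compact $\M$. For non-compact $\M$ it holds a.s.\ by Proposition~\ref{p:complete} below.
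\end{proof}

\subsection{Spectral Gap}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
On compact $\M$ we have $\cF^h=W^{1,2}$ with equivalent norms. The spectrum is thus discrete by Rellich's theorem, and only constants have zero energy. By the min-max principle,
\[
\lambda_k^h=\min_{\substack{V\subset W^{1,2}\\ \dim V=k+1}}\ \max_{u\in V\setminus\{0\}}\ \frac{\int|\nabla u|^2e^{(n-2)h}\dd\vol}{\int u^2e^{nh}\dd\vol}.
\]
Replacing $h$ by $h'\in\cC(\M)$ changes every quotient by a factor of at most $e^{(|n-2|+n)\sup|h-h'|}$. Therefore
\[
\big|\log\lambda_k^h-\log\lambda_k^{h'}\big|\le\alpha\sup|h-h'| .
\]
In particular $\lambda_k^h$ is continuous in $h\in\cC(\M)$, so $\omega\mapsto\lambda_k^\omega$ is measurable. Now take $h'=0$.
\end{proof}

\section{Two Complements --- Completeness and Sharpness}
The two statements of this section are not contained in \cite{DKS}. The first is used only for the last sentence of Theorem~\ref{t:form}$(d)$ on non-compact manifolds, and the second is not used at all. Testing the continuous field $h\sim\FGF$ against approximate Dirac masses shows that its point values are jointly Gaussian and centered, with
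\begin{equation}\label{eq:cov}
\E[h(x)h(y)]=\frac1{\Gamma(s)}\int_0^\infty p_t(x,y)\,e^{-m^2t}t^{s-1}\dd t .
\end{equation}
For the grounded field, $p_t$ is replaced by $p_t-1/\vol(\M)$.

\subsection{Completeness}

\begin{prop}\label{p:complete}
Let $h\sim\FGF$. Almost surely, all $\dist^h$-balls are relatively compact.
\end{prop}

\begin{proof}
We count paths, as in first-passage percolation. Constants $K$ may depend on $\M,\g,s,m$. Let $(x_i)_{i\ge0}$ be a maximal $1$-separated set. The open unit balls $U_i$ around the $x_i$ cover $\M$. Let $B_i$ be the closed ball of radius $2$ around $x_i$, and call $i,j$ adjacent if $\dist(x_i,x_j)<2$. By \eqref{eq:vol}, a ball of radius $r$ contains at most $Ce^{Cr}$ of the $x_i$. So one constant $D$ bounds both the degree of this graph and the overlap of the $B_i$.

For a self-avoiding path $\pi$ with $k$ vertices, put
\[
S_\pi:=\sum_{i\in\pi}\max_{B_i}(-h)=\max\Big\{-\sum_{i\in\pi}h(y_i):\ y_i\in B_i\Big\}.
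\]
Proposition~\ref{p:key} gives $\E[S_\pi]\le Kk$. Moreover, $\sum_{j\in\pi}p_t(y,y_j)\le C(1\vee t^{-n/2})$ for all $y\in\M$ and $y_j\in B_j$. This follows from \eqref{eq:LY} and the counting bound for $t\le1$, and from the semigroup property for $t>1$. By \eqref{eq:cov}, each sum $\sum_{i\in\pi}h(y_i)$ thus has variance at most $Kk$.

The Borell--TIS inequality \cite[Thm.~2.1.1]{AT} says that the maximum of a continuous centered Gaussian field on a compact metric space, with variances at most $V$, exceeds its mean by $u>0$ with probability at most $e^{-u^2/(2V)}$. For a large constant $L$ we obtain $\mathbf P[S_\pi>Lk]\le(2D)^{-k}$. At most $D^k$ paths with $k$ vertices start at $0$. By the Borel--Cantelli lemma, a.s.\ $S_\pi\le Lk$ for all large $k$ and all these paths.

Take such a $k\ge3$ and a curve from $x_0$ to a point $y$ with $\dist(x_0,y)\ge2k$. The indices $i$ for which the curve meets $U_i$ form a connected subgraph. It contains a self-avoiding path $\pi$ from $0$ with $k$ vertices. For $i\in\pi$ the curve meets $U_i$ and is not contained in $B_i$, so it has $\g$-length at least $1$ inside $B_i$. By convexity, its weighted length is at least
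\[
\frac1D\sum_{i\in\pi}\min_{B_i}e^{h}\ge\frac kD\,e^{-S_\pi/k}\ge\frac kD\,e^{-L}.
\]
Hence $\dist^h(x_0,y)\to\infty$ as $\dist(x_0,y)\to\infty$, and $\dist^h$-balls are $\dist$-bounded.
\end{proof}

\subsection{Sharpness}

\begin{prop}\label{p:sharp}
Let $\M$ be compact and fix $m\ge0$. There is $c>0$ such that $h\sim\gFGF$ satisfies $\E[\sup h]\ge c/H$ for all sufficiently small $H>0$.
\end{prop}

\begin{proof}
Let $c>0$ denote constants independent of $H\in(0,1]$. Put $\delta:=e^{-1/H}$ and suppose $\dist(x,y)\ge\delta$. The quantity $p_t(x,x)+p_t(y,y)-2p_t(x,y)$ is non-negative for all $t$. For $t\le c\delta^2$ it is at least $ct^{-n/2}$, by \eqref{eq:LY} and the classical uniform asymptotics $p_t(x,x)\sim(2\pi t)^{-n/2}$ as $t\to0$. By \eqref{eq:cov},
\[
\E\big[|h(x)-h(y)|^2\big]\ge c\int_0^{c\delta^2}t^{H-1}\dd t\ge c/H .
\]
Sudakov's inequality \cite[Thm.~3.18]{LT} says that $N$ jointly Gaussian centered variables at mutual $L^2$-distance at least $a$ have expected maximum at least $c\,a\sqrt{\log N}$. Apply it to a $\delta$-separated subset of $\M$ with $N\ge c\,\delta^{-n}=c\,e^{n/H}$ points.
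\end{proof}

\end{document}
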